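\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
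\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newenvironment{Proof}{\par\noindent{\bf Proof:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\bf Proof of #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Explicit $n$-descent in polynomial time]%
{Explicit $n$-descent on elliptic curves \\ in time polynomial in $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an algorithm that computes the $n$-Selmer group of an
  elliptic curve over $\Q$, of any rank, and writes each of its
  elements as a genus one normal curve of degree $n$. We assume the
  generalised Riemann hypothesis, and impose standard conditions on
  the primes dividing $n$. If the Selmer group over an auxiliary
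  quadratic field has a bounded number of generators, then the running
  time is polynomial in $n$, the height and modular degree of the
  curve, and the discriminant of the field. The algorithm computes no
  class groups of large degree and splits no central simple algebras.
  It rests on showing that every Selmer element is described by
  Heegner points of small conductor.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over $\Q$. The $n$-Selmer group of $E$
is an extension of $\Sha(E/\Q)[n]$ by $E(\Q)/nE(\Q)$. By a theorem of
Cassels \cite{Ca}, if $n \ge 3$ then each of its elements is
represented by a {\em genus one normal curve} of degree $n$, that is,
a curve of genus one embedded in $\PP^{n-1}$ by a complete linear
system. Fisher \cite{F2} gave a formula, valid for all $n$, that
recovers $E$ from the equations of such a curve. The problem of {\em
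explicit $n$-descent} goes in the opposite direction: given $E$ and
$n$, find equations for all these curves. This is how one exhibits
elements of $\Sha(E/\Q)$, and how one looks for rational points of
large height.

For $n=2$ the curves are given by binary quartics, and the problem was
solved by Birch and Swinnerton-Dyer \cite{BSD}. There are practical
methods for $n=3$ \cite{CFOSS}, $n=4$ \cite{MSS}, $n=8$ \cite{St},
$n=9$ \cite{Cr}, and $n=6,12$ \cite{F1}. For general $n$ there is the
algorithm of Cremona, Fisher, O'Neil, Simon and Stoll \cite{CFOSS},
which has two expensive steps. The first, for $n$ prime, is to find
the class group and units of a number field whose degree is usually
$n^2-1$; see \cite{SS}. The second is to find an isomorphism between a
given central simple algebra and the algebra of $n \times n$ matrices;
see \cite{IRS}. For neither step is there a known classical algorithm
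with running time polynomial in $n$.

Heegner points suggest another route. Kolyvagin \cite{K} used them to
construct cohomology classes, and results expressing Selmer groups in
terms of these classes are due to him, McCallum \cite{Mc} and
W.~Zhang \cite{Zh}. \c{C}iperiani and Wiles \cite{CW} used such classes
to find points on genus one curves over solvable fields of
uncontrolled degree. Individual classes were computed by Jetchev,
Lauter and Stein \cite{JLS}. The work closest to ours is that of
Radi\v{c}evi\'c \cite{R1}. Starting from an imaginary quadratic field
whose class number is divisible by $p$, he computes equations for one
particular Kolyvagin class, and so obtains elements of $\Sha[p]$ for
$p \le 11$. There is no guarantee that the class obtained is non-zero,
or that a given Selmer element arises in this way.

In this paper we show that Heegner points give a complete explicit
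$n$-descent, in time polynomial in $n$ when the Selmer rank is bounded.

There are two things to prove. The first is that every Selmer element
of prime power order $q$ is a multiple of a {\em single} Kolyvagin
class, whose conductor is {\em small}. The conductor is in general a
product of several primes, say $\nu$ of them. Kolyvagin's construction
then gives a point on the curve over a field whose degree is divisible
by $q^\nu$, and to pass from there to a divisor of degree $q$ we would
again have to split an algebra. So the second thing to prove is that a
suitable integer combination of Heegner points gives a point over a
field of degree only $q$. Its conjugates form a hyperplane section,
and the equations follow by linear algebra.

The results are stated in Section~\ref{sec:stat}. In
Section~\ref{sec:eqns} we explain how to get equations from a point
over a dihedral field. We recall Kolyvagin's classes in
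Section~\ref{sec:koly}, and construct the point in
Section~\ref{sec:cyclic}. The conductor is bounded in
Sections~\ref{sec:primes} and~\ref{sec:pf2}. The algorithm is given in
Section~\ref{sec:pf1}. The deepest result we use is the refined
Kolyvagin conjecture, proved by Burungale, Castella, Grossi and
Skinner \cite{BCGS}, following Zhang \cite{Zh}.

Our solution is not complete. It excludes curves with complex
multiplication and, for any other curve, a set of primes of density
zero that contains $2$ and $3$. As with other methods based on Heegner
points, the running time is polynomial in the height of $E$, and not
in its logarithm. The equations found are not minimised or reduced,
and the algorithm has not been implemented.

We fix an embedding $\overline{\Q} \subset \C$ and write $\tau$ for
complex conjugation. Superscripts $\pm$ denote eigenspaces for $\tau$.
We write $\delta_d$ for the Kummer map $E(L) \to H^1(L,E[d])$, and GRH
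for the Riemann hypothesis for Dedekind zeta functions. All implied
constants are absolute and effective. We use freely that linear
algebra and factorisation of polynomials over number fields take
deterministic polynomial time, with the field as part of the input;
see \cite{L}.

\section{Statement of results}
\label{sec:stat}

Let $E/\Q$ be an elliptic curve of conductor $N$ with N\'eron
differential $\omega$, and let $\varphi : X_0(N) \to E$ be a modular
parametrisation of least degree, taking $\infty$ to $0_E$. Let $K$ be
an imaginary quadratic field of odd discriminant $D \ne -3$, in which
every prime dividing $N$ splits. We call a prime $p \ge 5$ {\em
admissible} if
\begin{enumerate}
\item $E$ has good ordinary reduction at $p$, and $p$ divides none of
  the Tamagawa numbers of $E$,
\item the Galois representation on $E[p]$ has image $\GL_2(\F_p)$,
\item $p$ splits in $K$.
\end{enumerate}
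An integer $n>1$ is admissible if all its prime factors are. If $E$
does not have complex multiplication then, by theorems of Serre, (i)
and (ii) hold for a set of primes of density one. For given $E$ and
$n$, condition (iii) is arranged by choosing $K$. We put
\[ s_p = \dim_{\F_p} \Sel_p(E/K) \quad \text{ and } \quad
   s = \max_{p \mid n} s_p. \]
We will see that $s_p$ is odd, and so $s \ge 1$.

Let $H \ge 3$ be an upper bound for $|D|$, for the absolute values of
the coefficients of a minimal Weierstrass equation, and for $\deg
\varphi$. Then $N \le H^{O(1)}$. The degree of $\varphi$ is included
only on account of the Manin constant. If that constant is bounded, as
is conjectured in general and known for semistable curves \cite{Ce},
then $\deg \varphi$ is bounded by a power of the height of the
equation.

By a {\em model} for $c \in \Sel_n(E/\Q)$ we mean a basis for the
quadrics defining a genus one normal curve $C \subset \PP^{n-1}$ over
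$\Q$ that represents $c$, together with an alternating matrix of
quadratic forms $(\Omega_{ij})$ such that $x_j^2
d(x_i/x_j)/\Omega_{ij}$ is the differential on $C$ corresponding to
$\omega$. As in \cite{F2}, the differential fixes the identification
of the Jacobian of $C$ with $E$. The covering map $C \to E$ then sends
$P$ to the class of $nP$ minus a hyperplane section. Our main result is

\begin{Theorem}
\label{thm1}
Assume GRH. There is a deterministic algorithm that, given $E$, $K$
and an admissible integer $n$, returns exactly one model for each
element of $\Sel_n(E/\Q)$. Its running time is at most
\[ H^{O(1)} \, (n \log H)^{O(s)}. \]
\end{Theorem}

Some dependence on $s$ is necessary, since there may be as many as
$n^s$ curves to list. Since $\# \Sel_p(E/K) = p^{s_p}$, the following
is immediate.

\begin{Corollary}
\label{cor1}
Assume GRH. For admissible primes $p \ge \log H$, explicit $p$-descent
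on $E$ can be carried out in time polynomial in $H$ and $\#
\Sel_p(E/K)$.
\end{Corollary}

Elements of $\Sha$ are expected to have order as large as a power of
the height. The next corollary, proved in Section~\ref{sec:pf1}, covers
them however large their order.

\begin{Corollary}
\label{cor2}
Assume GRH. Suppose that $L'(E/K,1) \ne 0$, and that $s_p \le s$ for
all admissible primes $p$. Then in time $H^{O(s)}$ we can compute a
list of genus one normal curves representing all the elements of
$\Sha(E/\Q)$ of admissible order.
\end{Corollary}

To state the theorem behind the algorithm we need a definition. We
write $K[m]$ for the ring class field of conductor $m$. Let $d$ be
admissible or equal to $1$, and let $c \in H^1(\Q,E[d])$. A {\em
splitting pair} for $c$ is a pair $(L,R)$, where $L/K$ is a cyclic
extension of degree $d$ contained in a ring class field, and $R \in
E(L)$ satisfies
\begin{equation}
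\label{pair}
 \res_L c = \delta_d(R), \qquad \Tr_{L/K} R = 0, \qquad \tau R = R.
\end{equation}
The extension $L/\Q$ is dihedral of degree $2d$.

\begin{Theorem}
\label{thm2}
Assume GRH. Let $q$ be a power of an admissible prime $p$. Then every
element of order $q$ in $\Sel_q(E/\Q)$ has a splitting pair $(L,R)$
with $L \subset K[m]$ and
\[ m \le D^2 \, \big(q \log (N|D|)\big)^{O(s_p)}. \]
The point $R$ is an explicit integer combination of conjugates of
Heegner points whose conductors divide $m$.
\end{Theorem}

\begin{Remark}
  By Proposition~\ref{prop:eqns} the corresponding curve has a point
  over the field $L^\tau$. This field has degree $q$ and root
  discriminant at most $|D|^{1/2} m$. For given $D$ and $s_p$ the
  bound is polynomial in $q \log N$. It may be compared with
  Radi\v{c}evi\'c's unconditional bound \cite{R2} for the discriminant
  of a splitting field, which is a power of the height of $E$.
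\end{Remark}

\begin{Remark}
  Conditions (i) and (iii) are only used to ensure that $p \nmid ND$
  and that Theorem~\ref{thm:bcgs} applies. They may be replaced by any
  other hypotheses that give these two facts.
\end{Remark}

\section{Equations from a splitting pair}
\label{sec:eqns}

Let $p$ be admissible and let $L/\Q$ be a solvable Galois extension.
Since $E[p]$ is irreducible and $\GL_2(\F_p)$ is not solvable, we have
\begin{equation}
\label{notors}
E(L)[p] = 0.
\end{equation}
So for $d$ admissible, restriction identifies $H^1(\Q,E[d])$ with the
Galois invariants in $H^1(L,E[d])$, and likewise with $K \subset L$ in
place of $\Q$. In particular a class is determined by any one of its
splitting pairs. We also have
\[ \Sel_d(E/\Q) = \Sel_d(E/K)^+ \quad \text{ and } \quad
   \Sel_d(E/\Q) = \Sel_n(E/\Q)[d] \ \text{ for } d \mid n. \]
For $d=n$ prime the following construction is in \cite[Section 4]{R1}.

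\begin{Proposition}
\label{prop:eqns}
Let $n$ be admissible and $d \mid n$. Given a splitting pair $(L,R)$
for $c \in \Sel_d(E/\Q)$, we can compute a model $C$ for the image of
$c$ in $\Sel_n(E/\Q)$, in time polynomial in $n$ and the size of the
input. The curve $C$ has a point over $L^\tau$.
\end{Proposition}

\begin{Proof}
  By \eqref{pair} the class of $R$ in $E(L)/dE(L)$ is fixed by $G =
  \Gal(L/\Q)$. So by \eqref{notors} there are unique points $Q_g \in
  E(L)$ with $d Q_g = gR - R$. We find them by factoring polynomials
  of degree $d^2$. They satisfy $Q_{gh} = Q_g + g Q_h$ and $Q_\tau =
  0$. Let $C$ be the twist of $E$ on which Galois acts by
  \[ g * P = gP + Q_g. \]
  The map $\pi(P) = dP + R$ satisfies $\pi(g*P) = g \pi(P)$, and so
  makes $C$ a $d$-covering of $E$. The point $0_E$ is an
  $L^\tau$-point of $C$ lying above $R$. The class of this covering
  therefore restricts to $\delta_d(R)$ over $L$, and so is equal to
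  $c$.

  Let $Z = \sum_{\sigma \in \Gal(L/K)} (Q_\sigma)$. Since $g * Q_\sigma
  = Q_{g \sigma}$ and $Q_{g \tau} = Q_g$, this is a rational divisor
  on $C$ of degree $d$. We have $d \sum Q_\sigma = \Tr_{L/K} R - dR =
  -dR$, and so the points of $Z$ sum to $-R$. Hence $\pi(P)$ is the
  class of $d(P) - Z$. The image of $c$ in $\Sel_n(E/\Q)$ is the
  covering $(n/d) \pi$, and so is represented by $C$ embedded via $Z'
  = (n/d) Z$.

  We compute the Riemann-Roch space $\LL(Z') \subset L(E)$ by linear
  algebra. The group $G$ acts on it semilinearly by $(g * f)(P) =
  (gf)(P - Q_g)$. Taking traces gives a basis $f_1, \ldots, f_n$ fixed
  by $G$. Since $n \ge 5$, the image of $(f_1 : \ldots : f_n)$ is
  defined by the rational linear relations between the products $f_i
  f_j$. The differential $\omega$ is invariant under translation, and
  so is rational on $C$. By projective normality $(f_j df_i - f_i
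  df_j)/\omega$ is a rational quadratic form $\Omega_{ij}$ in $f_1,
  \ldots, f_n$. These too are found by linear algebra.
\end{Proof}

\section{Kolyvagin classes}
\label{sec:koly}

From now until the end of Section~\ref{sec:pf2} we fix a power $q$ of
an admissible prime $p$. The material in this section may be found in
\cite{G}, \cite{Mc} and \cite[Section 1]{H}.

A {\em Kolyvagin prime} for $q$ is a prime $\ell \nmid NDp$, inert in
$K$, such that $q$ divides both $\ell+1$ and the trace of Frobenius
$a_\ell$. Let $\NN_q$ be the set of squarefree products of such
primes, including $1$. For $m \in \NN_q$ we have
\[ G_m = \Gal(K[m]/K[1]) = \prod_{\ell \mid m} G_\ell, \]
where $G_\ell = (\OO_K/\ell)^\times/\F_\ell^\times$ is cyclic of order
$\ell+1$, and is the inertia group at $\ell$. We fix an ideal
$\mathfrak{n}$ with $\OO_K/\mathfrak{n} \cong \Z/N\Z$. Writing $\OO_m$
for the order of conductor $m$, the {\em Heegner point} $P_m \in
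E(K[m])$ is the image under $\varphi$ of the isogeny $\C/\OO_m \to
\C/(\mathfrak{n} \cap \OO_m)^{-1}$. By \cite[Proposition 3.7]{G},
\begin{equation}
\label{trace}
\sum_{\sigma \in G_\ell} \sigma P_m = a_\ell P_{m/\ell} \qquad
\text{ for all } \ell \mid m.
\end{equation}
We pick generators $\sigma_\ell$ for the $G_\ell$, and a set $\Sigma$
of coset representatives for $G_m$ in $\Gal(K[m]/K)$. The {\em
Kolyvagin class} $\kappa_q(m) \in H^1(K,E[q])$ is the unique class
whose restriction to $K[m]$ is the image under $\delta_q$ of
\begin{equation}
\label{derived}
 \sum_{\gamma \in \Sigma} \gamma \prod_{\ell \mid m}
 \Big( \sum_{i=0}^{\ell} i \sigma_\ell^i \Big) P_m.
\end{equation}
Changing our choices multiplies it by a unit in $\Z/q\Z$.

Let $\loc_\ell$ be the restriction map to the completion $K_\ell$. A
class is {\em transverse} at $\ell$ if it becomes trivial over a
completion of $K[\ell]$ above $\ell$. Let $S_q(m) \subset H^1(K,E[q])$
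be the group of classes that are transverse at the primes dividing
$m$, and satisfy the usual Selmer condition at all other places. Thus
$S_q(1) = \Sel_q(E/K)$. By \cite[Section 1.3]{H} the inclusion $E[p]
\subset E[q]$ identifies
\begin{equation}
\label{ptors}
 S_p(m) = S_q(m)[p],
\end{equation}
and by construction it takes $\kappa_p(m)$ to $(q/p) \kappa_q(m)$.

\begin{Lemma}
\label{lem:koly}
Let $m \ell \in \NN_q$ with $\ell$ prime.
\begin{enumerate}
\item We have $\kappa_q(m) \in S_q(m)^{\eps(m)}$, where the signs
  satisfy $\eps(m \ell) = -\eps(m)$.
\item We have $\loc_\ell \kappa_p(m \ell) = 0$ if and only if
  $\loc_\ell \kappa_p(m) = 0$.
\item Let $\eps$ be either sign. If $\loc_\ell$ is non-zero on
  $S_p(m)^\eps$ then its kernel has codimension $1$ and is equal to
  $S_p(m \ell)^\eps$. Otherwise $S_p(m)^\eps$ is a subspace of
  codimension $1$ in $S_p(m\ell)^\eps$.
\end{enumerate}
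\end{Lemma}

\begin{Proof}
  (i), (ii). See \cite[Propositions 5.4 and 6.2]{G} and
  \cite[Section 1.7]{H}. \\
  (iii) The local Tate pairing is a non-degenerate symmetric form on
  the plane $H^1(K_\ell,E[p])^\eps$. Its two isotropic lines are the
  unramified line and the transverse line. If we drop the condition at
  $\ell$ from the definition of $S_p(m)^\eps$, then by global duality
  the image of the resulting group in this plane is its own orthogonal
  complement. So it is one of the two lines, and these give the two
  cases stated. See also \cite[Section 1.5]{H}.
\end{Proof}

\begin{Theorem}[Burungale, Castella, Grossi, Skinner]
\label{thm:bcgs}
If $p$ is admissible then $\kappa_p(m) \ne 0$ for some $m \in \NN_p$.
\end{Theorem}

\begin{Proof}
  By \cite[Theorem B]{BCGS} the index of divisibility of the system of
  Kolyvagin classes is the $p$-adic valuation of the product of the
  Tamagawa numbers, which for us is zero. The anticyclotomic main
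  conjecture needed there is proved under our hypotheses in
  \cite{BCS}. The parametrisation $\varphi$ is $p$-optimal since $E$
  has no $p$-isogeny.
\end{Proof}

\section{A cyclic splitting field}
\label{sec:cyclic}

Let $m \in \NN_q$ with $m>1$. We say that a homomorphism $\chi :
\Gal(K[m]/K) \to \Z/q\Z$ is {\em diagonal} if it is surjective on
$G_\ell$ for every $\ell \mid m$. The fixed field of its kernel is
then cyclic of degree $q$ over $K$, and totally ramified at every
prime dividing $m$. In this section we prove

\begin{Proposition}
\label{prop:cyclic}
Let $\chi$ be diagonal, and let $L$ be the fixed field of its kernel.
Then there is a point $R_\chi \in E(L)$ with
\[ \res_L \kappa_q(m) = \delta_q(R_\chi) \quad \text{ and } \quad
   \Tr_{L/K} R_\chi = 0. \]
It is an integer combination of the conjugates over $K$ of the $P_d$
for $d \mid m$. The coefficients have absolute value at most
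$m^{O(1)}$, and can be computed from $\chi$ in time $(m|D|)^{O(1)}$.
\end{Proposition}

We need a lemma on group rings. Let $\Gamma$ be the product of $\nu
\ge 1$ cyclic groups of order $q$, with generators $\sigma_\ell$, and
let $\Gamma_0$ be the kernel of the homomorphism $\Gamma \to \Z/q\Z$
that sends each $\sigma_\ell$ to $1$. We put
\[ N_\ell = \sum_{i=0}^{q-1} \sigma_\ell^i, \qquad
   \partial_\ell = \sum_{i=0}^{q-1} i \sigma_\ell^i, \qquad
   \partial = \prod_\ell \partial_\ell, \]
and write $J \subset \Z[\Gamma]$ for the ideal generated by the
$N_\ell$.

\begin{Lemma}
\label{lem:ring}
There exists $b \in \Z[\Gamma]$, with coefficients of absolute value at
most $q^{\nu+1}$, such that $b - \partial \in q \Z[\Gamma] + J$, and
$(\gamma - 1) b \in J$ for all $\gamma \in \Gamma_0$.
\end{Lemma}

\begin{Proof}
  Let $t = \prod_\ell (\sigma_\ell - 1)$. Multiplication by $t$ on
  $\Z[\Gamma]$ has kernel $J$ and image
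  \[ I = \{ a \in \Z[\Gamma] : N_\ell \, a = 0 \text{ for all } \ell
  \}. \] Indeed this is clear for $\nu = 1$, and the general case
  follows on taking tensor products, since the augmentation ideal is a
  direct summand as an abelian group. Writing $N_\Gamma$ and
  $N_{\Gamma_0}$ for the sums of the elements of $\Gamma$ and
  $\Gamma_0$, we put
  \[ e = (-1)^\nu (N_\Gamma - q N_{\Gamma_0}). \]
  Since $\Gamma = \Gamma_0 \times \langle \sigma_\ell \rangle$ we have
  $N_\ell N_{\Gamma_0} = N_\Gamma$, and so $N_\ell \, e = 0$ for all
  $\ell$. Therefore $e = tb$ for some $b \in \Z[\Gamma]$. Explicitly,
  up to sign we obtain $b$ from $e$ by taking partial sums of the
  coefficients in each of the $\nu$ directions. This gives the bound
  on the coefficients.

  Since $e$ is fixed by $\Gamma_0$ we have $(\gamma-1) b \in J$ for all
  $\gamma \in \Gamma_0$. The identity $(\sigma_\ell - 1) \partial_\ell
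  = q - N_\ell$ shows that $t \partial \equiv (-1)^\nu N_\Gamma \equiv e
  \pmod{q}$. So $t(b - \partial)$ belongs to $I \cap q \Z[\Gamma] = qI$,
  and it follows that $b - \partial \in q \Z[\Gamma] + J$.
\end{Proof}

To apply the lemma we need a point that is killed by $J$, and not just
killed by $J$ modulo $q$. We obtain one by subtracting multiples of
Heegner points of smaller conductor. A regularisation in the same
spirit is used by Darmon \cite{Da}.

\medskip

\begin{ProofOf}{Proposition~\ref{prop:cyclic}}
  We choose the generators $\sigma_\ell$ of $G_\ell$ so that
  $\chi(\sigma_\ell) = 1$, and the coset representatives so that
  $\Sigma \subset \ker \chi$. Let $\Gamma = G_m/G_m^q$. We write
  $T_\ell$ for the sum of the elements of $G_\ell^q$, and for $d \mid
  m$ we put
  \[ Y_d = \Big( \prod_{\ell \mid d} T_\ell \Big) P_d. \]
  These points are fixed by $G_m^q$, and so we may apply elements of
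  $\Z[\Gamma]$ to them. If $\ell \mid d$ then $N_\ell Y_d = a_\ell
  Y_{d/\ell}$ by \eqref{trace}, whereas $N_\ell Y_{d/\ell} = q
  Y_{d/\ell}$. Since $q \mid a_\ell$ we may define
  \[ Y = \sum_{d \mid m} \Big( \prod_{\ell \mid (m/d)}
  \frac{-a_\ell}{q} \Big) Y_d. \]
  Pairing the terms indexed by $d$ and $d/\ell$ shows that $N_\ell Y =
  0$ for all $\ell \mid m$. Thus $JY = 0$.

  If $\ell \nmid d$ then $\partial_\ell$ multiplies $Y_d$ by
  $q(q-1)/2$, which is divisible by $q$ as $q$ is odd. Moreover
  $\sum_{i=0}^\ell i \sigma_\ell^i \equiv \partial_\ell T_\ell
  \pmod{q}$. So with $b$ as in Lemma~\ref{lem:ring} we have
  \[ b Y \equiv \partial Y \equiv \partial Y_m \equiv
  \prod_{\ell \mid m} \Big( \sum_{i=0}^{\ell} i \sigma_\ell^i \Big) P_m
  \pmod{q E(K[m])}. \]
  The lemma also shows that $bY$ is fixed by $G_m \cap \ker \chi$.
  Since $\Sigma$ is a set of coset representatives for this subgroup
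  in $\ker \chi$, the point
  \[ R_\chi = \sum_{\gamma \in \Sigma} \gamma \, b Y \]
  is defined over $L$. It is congruent to \eqref{derived} modulo
  $qE(K[m])$, and so $\res_L \kappa_q(m) = \delta_q(R_\chi)$ by
  \eqref{notors}. Each $\sigma_\ell$ generates $\Gal(L/K)$, and so
  $\Tr_{L/K} R_\chi = N_\ell R_\chi = 0$. The last statement of the
  proposition follows from $|a_\ell| \le 2 \sqrt{\ell}$ and $q^\nu \le
  \# G_m \le m^2$.
\end{ProofOf}

\begin{Corollary}
\label{cor:pair}
Let $R^+_\chi = \frac{q+1}{2}(R_\chi + \tau R_\chi)$. Then
$(L,R^+_\chi)$ is a splitting pair for $\kappa_q(m)$ if $\eps(m) = +$,
and for $0$ if $\eps(m) = -$.
\end{Corollary}

\begin{Proof}
  The point $R_\chi^+$ is fixed by $\tau$ and has trace zero. Its image
  under $\delta_q$ is the projection of $\delta_q(R_\chi)$ to the $+$
  eigenspace.
\end{Proof}

\section{Small Kolyvagin primes}
\label{sec:primes}

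If $p$ divides the class number of $K$ then a diagonal homomorphism
need not exist. The obstruction involves the group
\[ A = \{ \alpha \in K^\times : (\alpha) \text{ is the $q$th power of
a fractional ideal} \} / (K^\times)^q. \]
Since $\OO_K^\times = \{\pm 1\}$ we have $A \cong \Pic(\OO_K)[q]$, and
so $\# A \le |D|$. Let $\ell$ be a Kolyvagin prime for $q$, and $\fl$ a
prime of $K(\mu_q)$ above $\ell$. The power residue symbol $\alpha
\mapsto \alpha^{(\ell^2-1)/q} \bmod \fl$ is a surjection $\psi_\fl :
G_\ell \to \mu_q$. We also evaluate it on $A$, using representatives
coprime to $\ell$.

\begin{Lemma}
\label{lem:diag}
Let $1 < m \in \NN_q$, and for each $\ell \mid m$ choose a prime $\fl$
above $\ell$. If $\prod_{\ell \mid m} \psi_\fl$ is trivial on $A$, then
there is a diagonal homomorphism on $\Gal(K[m]/K)$.
\end{Lemma}

\begin{Proof}
  We have $\Gal(K[m]/K) = \Pic(\OO_m)$. Applying the snake lemma to
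  multiplication by $q$ on $0 \to G_m \to \Pic(\OO_m) \to \Pic(\OO_K)
  \to 0$ gives an exact sequence
  \[ A \longrightarrow G_m/G_m^q \longrightarrow
  \Pic(\OO_m)/\Pic(\OO_m)^q. \]
  Since $\mu_q \cong \Z/q\Z$ is an injective $\Z/q\Z$-module, the
  character $\prod \psi_\fl$ of $G_m$ extends to $\Pic(\OO_m)$.
\end{Proof}

The next lemma is an effective form of the usual application of
Chebotarev's theorem \cite[Section 3]{Mc}, with an extra condition
to take care of $A$.

\begin{Lemma}
\label{lem:cheb}
Assume GRH. Let $m \ge 1$, and let $\CC \subset H^1(K,E[q])$ be a
$\tau$-stable subgroup, generated by at most $3$ classes, and
unramified outside $NDpm$. Let $\theta : \CC \to E[q]$ be a
homomorphism commuting with $\tau$.
\begin{enumerate}
\item There is a Kolyvagin prime $\ell \nmid m$ for $q$ such that
  $\loc_\ell$ and $\theta$ have the same kernel on $\CC$, and
  \[ \ell \ll q^{20} \log^2(q N |D| m). \]
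\item Let $\xi \in \Hom(A,\mu_q)$. If we multiply the bound by $D^2$
  then we may also arrange that $\psi_\fl|_A = \xi$ for some $\fl$
  above $\ell$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
  Let $M = K(E[q])$ and $G = \Gal(M/K)$. Since $p \ge 5$, surjectivity
  modulo $p$ implies surjectivity modulo $q$. Since $D$ is coprime to
  $Np$ it follows that $G = \GL_2(\Z/q\Z)$. The central element $2 \in
  G$ acts as $2$ on $E[q]$ and as $4$ on $\mu_q$. Therefore
  $H^1(G,E[q]) = H^1(G,\mu_q) = 0$, and restriction to $M$ is injective
  on both $\CC$ and $A$.

  Let $M_1/M$ be the extension cut out by $\CC$. Then $\Gal(M_1/M)$ is
  a $G$-submodule of $\Hom(\CC,E[q])$. As $G$ spans the ring of $2
  \times 2$ matrices over $\Z/q\Z$, every such submodule is of the form
  $\Hom(\CC/\CC',E[q])$, and here $\CC' = 0$ by the injectivity just
  noted. Let $M_2 = M(A^{1/q})$. By Kummer theory $\Gal(M_2/M) =
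  \Hom(A,\mu_q)$. These two Galois groups have odd order, and $-1 \in
  G$ acts on them with opposite signs. Hence
  \[ \Gal(M_1 M_2/M) = \Hom(\CC,E[q]) \times \Hom(A,\mu_q). \]
  Both $M_1$ and $M_2$ are Galois over $\Q$. Since $\tau$ acts by
  inversion on $A$ and on $\mu_q$, it acts trivially on the second
  factor. So $g = (\theta, \xi^{(q+1)/2})$ commutes with $\tau$, and
  $(\tau g)^2 = (2 \theta, \xi)$.

  Let $\ell \nmid NDpm$ be a prime with Frobenius element $\tau g$.
  Restricting to $M$ shows that $\ell$ is a Kolyvagin prime for $q$.
  Its Frobenius element over $K$ is $(2 \theta,\xi)$. So for $c \in
  \CC$ the class $\loc_\ell c$ is the unramified homomorphism sending
  Frobenius to $2 \theta(c)$, and we have $\psi_\fl|_A = \xi$.

  By \cite[Th\'eor\`eme 6]{Se}, under GRH, if a Galois extension of
  $\Q$ of degree $k$ is unramified outside a finite set of primes $S$,
  then each conjugacy class contains the Frobenius element of a prime
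  $\ell \notin S$ with $\ell \ll k^2 (\log k + \sum_{v \in S} \log
  v)^2$. We take $S$ to be the set of primes dividing $NDpm$. For (i)
  we use the field $M_1$, which has degree at most $2q^{10}$. For (ii)
  we use $M_1M_2$, which has degree at most $2 q^{10} |D|$.
\end{Proof}

\section{Proof of Theorem~\ref{thm2}}
\label{sec:pf2}

Following Mazur and Rubin \cite{MR} we call $m \in \NN_p$ a {\em core
vertex} if $\dim S_p(m) = 1$. Theorem~\ref{thm:bcgs} gives no bound on
the conductor of a non-zero class. The next proposition replaces it by
a condition on Selmer groups alone. The argument is that of \cite{MR},
as adapted to Heegner points by Zanarella \cite{Za}, and we include it
for completeness.

\begin{Proposition}
\label{prop:core}
Let $m \in \NN_p$. Then $\kappa_p(m) \ne 0$ if and only if $m$ is a
core vertex. Moreover $\dim S_p(m)$ is always odd.
\end{Proposition}

\begin{Proof}
  Given at most $3$ non-zero classes in $H^1(K,E[p])$, each an
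  eigenvector for $\tau$, there are infinitely many Kolyvagin primes
  at which all of them are locally non-zero. This follows from
  Lemma~\ref{lem:cheb}(i), since a vector space over $\F_p$ is not a
  union of $3$ proper subspaces.

  Suppose $\kappa_p(m) \ne 0$, and let $\eps = \eps(m)$. We choose
  $\ell$ with $\loc_\ell \kappa_p(m) \ne 0$, so that $\loc_\ell
  \kappa_p(m \ell) \ne 0$ by Lemma~\ref{lem:koly}(ii). If
  $S_p(m)^{-\eps} \ne 0$ then we could also ask that $\loc_\ell$ is
  non-zero on this space. But then $\loc_\ell$ would vanish on $S_p(m
  \ell)^{-\eps}$ by Lemma~\ref{lem:koly}(iii), although this space
  contains $\kappa_p(m \ell)$. Therefore $S_p(m)^{-\eps} = 0$. The same
  argument applied to $m \ell$ gives $S_p(m \ell)^\eps = 0$. This space
  has codimension $1$ in $S_p(m)^\eps$, and so $m$ is a core vertex.

  By Theorem~\ref{thm:bcgs} there is therefore a core vertex with
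  non-zero Kolyvagin class. Lemma~\ref{lem:koly}(iii) shows that the
  parity of $\dim S_p(m)$ does not depend on $m$, and so it is odd.

  We say that core vertices $m$ and $m \ell$ are {\em adjacent}. In
  that case the dimensions of the two eigenspaces change from $(1,0)$
  to $(0,1)$, in some order. By Lemma~\ref{lem:koly}(iii) the map
  $\loc_\ell$ is then injective on both $S_p(m)$ and $S_p(m \ell)$. So
  $\kappa_p(m) \ne 0$ if and only if $\kappa_p(m \ell) \ne 0$.

  It remains to show that any two core vertices $m$ and $m'$ are joined
  by a path. We use induction on the number of primes dividing exactly
  one of them. By symmetry we may suppose there is a prime $r \mid m$
  with $r \nmid m'$. If $m/r$ is a core vertex then we replace $m$ by
  $m/r$. Otherwise, writing $\eps$ for the sign of the line $S_p(m)$,
  we have
  \[ S_p(m) \subset S_p(m/r)^\eps, \quad \dim S_p(m/r)^\eps = 2,
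  \quad \dim S_p(m/r)^{-\eps} = 1. \]
  We choose $\ell \nmid m m'$ such that $\loc_\ell$ is non-zero on each
  of the lines $S_p(m)$, $S_p(m/r)^{-\eps}$ and $S_p(m')$. Then $m
  \ell$, $m \ell/r$ and $m' \ell$ are core vertices. So $m$ is joined to
  $m \ell/r$, and $m'$ to $m' \ell$, and the induction hypothesis
  applies to this new pair.
\end{Proof}

For $\nu \ge 1$ we put $B = B(q,\nu) = (q \nu \log(N|D|))^{c_0}$. We
fix the absolute constant $c_0$ large enough that the bound in
Lemma~\ref{lem:cheb}(i) is at most $B$ whenever $m \le B^\nu$. This is
possible since that bound is then $O(q^{20} (\log(qN|D|) + \nu \log
B)^2)$. Let $\MM(q,\nu)$ be the set of pairs $(m,\chi)$ where $m \in
\NN_q$ has at most $\nu$ prime factors,
\[ 1 < m \le D^2 B(q,\nu)^\nu, \]
and $\chi$ is a diagonal homomorphism on $\Gal(K[m]/K)$.

\begin{Proposition}
\label{prop:small}
Assume GRH. Let $c \in \Sel_q(E/K)^\eps$ have order $q$, where $\eps$
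is either sign, and let $\nu \ge s_p + 1$. Then there exists $(m,\chi)
\in \MM(q,\nu)$ such that $\kappa_q(m)$ is a unit multiple of $c$.
\end{Proposition}

\begin{Proof}
  We start with $m=1$, and multiply $m$ by one prime at a time,
  keeping the property that $\loc_\ell c = 0$ for all $\ell \mid m$.
  This ensures that $c \in S_q(m)$, and so by \eqref{ptors} that
  $\overline{c} = (q/p) c$ is a non-zero element of $S_p(m)^\eps$. We
  put
  \[ u = \dim S_p(m)^\eps - 1 \quad \text{ and } \quad
     v = \dim S_p(m)^{-\eps}. \]
  By Proposition~\ref{prop:core} we have $u \equiv v \pmod{2}$.

  If $u > 0$ we pick $c_1 \in S_p(m)^\eps$ not a multiple of
  $\overline{c}$, and if $v>0$ we pick $0 \ne c_2 \in
  S_p(m)^{-\eps}$. The group $\CC$ generated by $c$ and the classes
  just picked is the direct sum of the cyclic groups they generate. We
  define $\theta$ by sending $c$ to $0$, and each $c_i$ to a non-zero
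  element of $E[p]$ of the same sign as $c_i$. Let $\ell$ be the prime
  given by Lemma~\ref{lem:cheb}. Then $\loc_\ell c = 0$, and by
  Lemma~\ref{lem:koly}(iii) replacing $m$ by $m \ell$ replaces
  \[ (u,v) \quad \text{ by } \quad (|u-1|,|v-1|). \]
  We take $\max(u,v)$ steps, or two steps if $u=v=0$ at the start.
  Since $u \equiv v \pmod{2}$ we finish with $(u,v) = (0,0)$. The
  number of steps is between $1$ and $s_p+1$.

  At every step but the last we use Lemma~\ref{lem:cheb}(i), and so by
  induction the primes chosen are at most $B$. At the last step we use
  Lemma~\ref{lem:cheb}(ii), with $\xi$ the inverse of the product of
  the $\psi_\fl$ for the earlier primes. The last prime is then at most
  $D^2 B$, and by Lemma~\ref{lem:diag} there is a diagonal homomorphism
  $\chi$. Thus $(m,\chi) \in \MM(q,\nu)$.

  The final $m$ is a core vertex. By \eqref{ptors} the group $S_q(m)$
  is cyclic, and so it is generated by $c$. It contains $\kappa_q(m)$,
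  and $(q/p) \kappa_q(m) = \kappa_p(m)$ is non-zero by
  Proposition~\ref{prop:core}. So $\kappa_q(m)$ is also a generator.
\end{Proof}

The usual proof of the weak Mordell-Weil theorem bounds $s_p$ in terms
of the degree of $K(E[p])$, the number of its primes dividing $Np$,
and the logarithm of its class number. It gives $s_p \le (p
\log(N|D|))^{O(1)}$. Therefore
\begin{equation}
\label{size}
 B(q,\nu)^\nu \le \big(q \log(N|D|)\big)^{O(s_p)} \qquad
 \text{ for } \nu \le 2 s_p + 4.
\end{equation}
Theorem~\ref{thm2} now follows from Proposition~\ref{prop:small} with
$\eps = +$ and $\nu = s_p+1$, on taking $R$ to be a suitable multiple
of the point $R_\chi^+$ in Corollary~\ref{cor:pair}.

\section{Proof of Theorem~\ref{thm1}}
\label{sec:pf1}

We first check that the points we need can be computed exactly. For
practical methods see \cite{JLS} and \cite{R1}.

\begin{Lemma}
\label{lem:heeg}
Let $m \in \NN_q$. In time $(Hm)^{O(1)}$ we can compute the field
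$K[m]$ with its automorphisms, the points $P_d$ for $d \mid m$, and the
points $R_\chi$ for all diagonal $\chi$.
\end{Lemma}

\begin{Proof}
  The field $K[m]$ is generated over $K$ by $j(\OO_m)$. We find the
  minimal polynomial of $j(\OO_m)$ by evaluating its conjugates
  numerically, and then find the automorphisms and the subfields
  $K[d]$ by factoring. This gives the groups $G_\ell$ and the diagonal
  homomorphisms.

  We have $\varphi^* \omega = 2 \pi i \, c_\varphi f(z) \, dz$, where $f$
  is the newform attached to $E$. The integer $c_\varphi$ is found, up
  to an irrelevant sign, by comparing the period lattice of $f$,
  computed with modular symbols, with that of $\omega$. Let $x$ be the
  Weierstrass co-ordinate on $E$. Substituting the integral of
  $\varphi^* \omega$ into the exponential series of the formal group of
  $E$, we obtain the first $k$ Fourier coefficients of $x \circ
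  \varphi$ in time $(Hk)^{O(1)}$.

  The functions $x \circ \varphi$ and $j$ on $X_0(N)$ have degrees at
  most $H^{O(1)}$. So they satisfy a non-zero polynomial relation
  $\Psi(x \circ \varphi, j) = 0$ over $\Q$ of degree at most $H^{O(1)}$.
  A relation of this degree holds as soon as it holds to order
  $H^{O(1)}$ at the cusp $\infty$. We may therefore find $\Psi$ by
  linear algebra in time $H^{O(1)}$. We remove from $\Psi$ any factors
  involving $j$ alone. Then either $P_d = 0_E$, or $x(P_d)$ is a root
  of the non-zero polynomial $\Psi(X,j(\OO_d))$.

  Factoring over $K[m]$ gives a list of candidates for $P_d$. The list
  has total size $(Hm)^{O(1)}$, and so distinct candidates are at
  distance at least $\exp(-(Hm)^{O(1)})$ in $E(\C)$. We pick out the
  correct one by evaluating $\varphi$ numerically. This takes
  polynomial time, since the Heegner point is represented in the upper
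  half plane by a point with imaginary part at least $(Hm)^{-O(1)}$.

  By Proposition~\ref{prop:cyclic}, $R_\chi$ is a sum of $(Hm)^{O(1)}$
  conjugates of the points $\pm P_d$. The canonical height is a
  quadratic form, and differs from the logarithmic naive height by
  $O(\log H)$. So all the partial sums have size $(Hm)^{O(1)}$.
\end{Proof}

\begin{Lemma}
\label{lem:tests}
Consider the classes in $H^1(K,E[q])$ given by multiples of the points
$R_\chi$ and $R_\chi^+$, for varying $m$ and $\chi$. In time
polynomial in the size of these points and their fields of definition,
we can decide whether such a class has order $q$, whether it belongs
to $\Sel_q(E/K)$, and whether two such classes are equal.
\end{Lemma}

\begin{Proof}
  Let the classes be given by $R \in E(L)$ and $R' \in E(L')$. By
  \eqref{notors} the first has order $q$ if and only if $R \notin
  pE(L)$, and they are equal if and only if $R - R' \in q E(LL')$. We
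  test these conditions by factoring polynomials of degree at most
  $q^2$ over a field of degree at most $2q^2$.

  By Lemma~\ref{lem:koly}(i) the Selmer conditions need only be checked
  at the primes $\ell \mid m$. The image of our class in
  $H^1(K_\ell,E)$ is inflated from the cocycle $\sigma \mapsto Q_\sigma
  = (\sigma R - R)/q$ on $\Gal(L/K)$. The extension $L/K$ is totally
  ramified at $\ell$, say with completion $L_\ell$. The kernel of
  reduction in $E(L_\ell)$ is uniquely $q$-divisible, and so reduction
  gives an isomorphism
  \[ H^1(\Gal(L/K),E(L_\ell)) \cong \Hom(\Gal(L/K),E(\F_{\ell^2})). \]
  The Selmer condition at $\ell$ therefore holds if and only if the
  points $Q_\sigma$ reduce to $0_E$ at the prime of $L$ above $\ell$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm1}}
  We factor $n$ by trial division, and then proceed in three steps.

  \smallskip

  {\em Step 1.} For each prime $p \mid n$ we find the least $\nu_p \ge
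  1$ such that $\kappa_p(m) \ne 0$ for some $(m,\chi) \in
  \MM(p,\nu_p)$. We do this by computing the points $R_\chi$ and using
  Lemma~\ref{lem:tests}. Since $s_p$ is odd, one of the eigenspaces of
  $\Sel_p(E/K)$ is non-zero, and so $\nu_p \le s_p + 1$ by
  Proposition~\ref{prop:small}. The integer $m$ we find is a core
  vertex by Proposition~\ref{prop:core}. Removing a prime factor from
  $m$ changes $\dim S_p(m)$ by at most $2$, and so $s_p \le 2 \nu_p +
  1$. Hence
  \begin{equation}
  \label{nu}
  s_p + 1 \le 2 \nu_p + 2 \le 2 s_p + 4.
  \end{equation}

  {\em Step 2.} For each prime power $q = p^k > 1$ dividing $n$, each
  $(m,\chi) \in \MM(q,2\nu_p+2)$, and each $0 < a < q$, we compute the
  splitting pair $(L, a R_\chi^+)$. Using Lemma~\ref{lem:tests} we keep
  those pairs that give Selmer elements of order $q$, and discard
  repeats. By \eqref{nu}, Proposition~\ref{prop:small} and
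  Corollary~\ref{cor:pair}, we are left with exactly one splitting pair
  for each element of order $q$ in $\Sel_q(E/\Q)$.

  \smallskip

  {\em Step 3.} Let $d \mid n$, and write $d$ as a product of coprime
  prime powers $q$. The elements of order $d$ in $\Sel_n(E/\Q)$ are the
  sums $c = \sum c_q$, where $c_q \in \Sel_q(E/\Q)$ has order $q$. Let
  $(L_q,R_q)$ be the pair found for $c_q$. The compositum $L$ of the
  $L_q$ is cyclic of degree $d$ over $K$, and the inclusion $E[q]
  \subset E[d]$ sends $\delta_q(R_q)$ to $\delta_d((d/q) R_q)$. So
  $(L, \sum (d/q) R_q)$ is a splitting pair for $c \in \Sel_d(E/\Q)$.
  If $d=1$ we take the pair $(K,0_E)$. We now compute a model for $c$
  by Proposition~\ref{prop:eqns}.

  \smallskip

  By \eqref{size} and \eqref{nu}, every integer $m$ considered in
  Steps~1 and~2 is at most $X = H^2 (n \log H)^{O(s)}$. For each $m$
  the number of homomorphisms $\chi$ is at most $[K[m]:K] \le |D| m^2$.
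  So by Lemmas~\ref{lem:heeg} and~\ref{lem:tests} these two steps take
  time $X^{O(1)}$. In Step~3 there are at most $n^s$ elements, and each
  takes time $X^{O(1)}$.
\end{ProofOf}

\begin{ProofOf}{Corollary~\ref{cor2}}
  By the Gross-Zagier formula the point $P_K = \Tr_{K[1]/K} P_1$ has
  infinite order. Let $n$ be the largest integer, with all its prime
  factors admissible, such that $P_K \in n E(K)$. By Kolyvagin's
  theorem \cite[Theorem A]{H}, every element of $\Sha(E/K)$ of
  admissible order is killed by $n$. Since such orders are odd, the
  same holds for $\Sha(E/\Q)$.

  By Lemma~\ref{lem:heeg} we can compute $P_K$ in time $H^{O(1)}$, and
  in particular it has canonical height at most $H^{O(1)}$. By
  \cite{Ma} every point of infinite order in $E(K)$ has canonical
  height at least $H^{-O(1)}$. Therefore $n \le H^{O(1)}$, and we can
  find $n$ by trial in time $H^{O(1)}$. If $n=1$ there is nothing to
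  do. Otherwise we apply Theorem~\ref{thm1}, noting that
  $\Sel_n(E/\Q)$ surjects onto $\Sha(E/\Q)[n]$.
\end{ProofOf}

\end{document}
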